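\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\iso{\cong}
\def\sub{\subseteq}
\def\C{\mathbb C}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\l{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\u{\mathfrak u}
\def\sl{\mathfrak{sl}}
\def\rA{\mathrm A}
\def\rB{\mathrm B}
\def\rC{\mathrm C}
\def\rD{\mathrm D}
\def\rE{\mathrm E}
\def\rF{\mathrm F}
\def\ad{\operatorname{ad}}
\def\Ann{\operatorname{Ann}}
\def\End{\operatorname{End}}
\def\Ind{\operatorname{Ind}}
\def\VA{\operatorname{VA}}
\def\GK{\operatorname{GKdim}}

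\title{On non-induced multiplicity free primitive ideals in types $\rF_4$ and $\rE_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 17B35, 17B25.}

\begin{document}

\begin{abstract}
Let $\g$ be a simple Lie algebra over $\C$ of type $\rF_4$ or $\rE_6$, and let $\cO$ be the
nilpotent orbit labelled $\rC_3(a_1)$ or $\rA_3+\rA_1$ respectively. Brown and Goodwin showed,
by computing in a finite $W$-algebra, that $U(\g)$ has a multiplicity free primitive ideal with
associated variety $\overline\cO$ which is not induced. We give a short proof that needs no
computer. The ideal annihilates a single Whittaker vector in the dual of a scalar generalized
Verma module, together with the module it generates, and five eigenvalues of a Casimir operator show that it is not induced.
\end{abstract}

\maketitle

\section{Introduction}

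Let $\g$ be a simple Lie algebra over $\C$ with adjoint group $G$, and let $\cO \sub \g$ be the
orbit of a nilpotent element $e$. A primitive ideal $I$ of $U(\g)$ with associated variety
$\VA(I) = \overline\cO$ is called {\em multiplicity free} if $\overline\cO$ has multiplicity 1 in
the associated cycle of $U(\g)/I$. Write $\cE$ for the variety of 1-dimensional
representations of the finite $W$-algebra $U(\g,e)$, and $\Gamma$ for the component group of
the centralizer of $e$. By work of Premet and Losev, these ideals are parameterized by the fixed
point set $\cE^\Gamma$.

We first recall what is known about inducing such ideals. When $\cO$ is an induced orbit,
Premet and Topley proved in \cite[Theorem~5]{PrT} that they are all induced from proper Levi
subalgebras, provided $\cO$ is not one of seven orbits in exceptional types. Brown and Goodwin
then found that the conclusion fails for two of the seven, see \cite[Theorem~1.1]{BG}. Their
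theorem is the subject of this paper.

\begin{Theorem} \label{T:main}
Suppose that $(\g,\cO)$ is of type $(\rF_4,\rC_3(a_1))$ or $(\rE_6,\rA_3+\rA_1)$. Then $U(\g)$
has a multiplicity free primitive ideal $I$ with $\VA(I) = \overline\cO$ which is not induced
from any primitive ideal of the enveloping algebra of a proper Levi subalgebra of $\g$.
\end{Theorem}

The proof in \cite{BG} finds generators and commutators for $U(\g,e)$ by machine, and solves the
resulting equations to exhibit an isolated point of $\cE$ fixed by $\Gamma$. It then applies
Losev's parabolic induction functor for $W$-algebras, its finiteness on $\cE$, and its
compatibility with induction of ideals, all from \cite{LoPI}. Later accounts, such as the
introductions to \cite{GTW1} and \cite{GTW2}, refer to this work, and we know of no other proof.

Our proof uses neither a presentation of $U(\g,e)$ nor Losev's functor, and it has two steps.
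In the first we observe that $e$ commutes with a long root subalgebra $\sl_2$, and that adding
one root vector of this $\sl_2$ to the subalgebra $\m$ defining $U(\g,e)$ gives the nilradical
$\n$ of a maximal parabolic subalgebra. The dual of a scalar generalized Verma module for the
opposite parabolic has a unique line of Whittaker vectors for $\n$. For the right highest weight,
$\sl_2$-theory forces this line to be a $U(\g,e)$-module, and uniqueness makes it
$\Gamma$-stable. In the second step we tensor with the smallest nontrivial $\g$-module. The
generalized Verma module allows only five eigenvalues of the Casimir element, and an induced
ideal would require another. We do not recover the description of the whole of $\cE$ obtained in
\cite{BG}.

The tools have well known sources. Whittaker vectors in duals of Verma modules and generalized
Verma modules go back to Kostant \cite{KoW} and Lynch \cite{Ly}. Enlarging $\m$ by a root vector
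centralizing $e$ is the device behind reduction by stages in \cite{Mo} and \cite{GJ}, and behind
the raising of orbits in \cite{JLS}. The triple in Lemma~\ref{L:triple} is a case of Premet's
embedding of the reductive centralizer of $e$ in $U(\g,e)$, from \cite[Section~2]{PrEA}.
Lemma~\ref{L:casimir} is a simple form of the characteristic identities of Kostant \cite{KoT},
which were developed for scalar generalized Verma modules by Oda and Oshima \cite{OO}. We prove
both lemmas here.

The paper is organized as follows. Section~\ref{S:background} states the general results that
we quote. The ideal $I$ is constructed in Section~\ref{S:construction}, and in
Section~\ref{S:induction} we show that it is not induced.

\section{Background on \texorpdfstring{$U(\g,e)$}{U(g,e)} and primitive ideals} \label{S:background}

Fix a Cartan subalgebra $\t$ of $\g$. We take simple roots $\alpha_i$ and fundamental weights
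$\varpi_i$ numbered as in \cite{Bo}, and let $\rho = \sum_i \varpi_i$. The invariant form
$(\cdot\,,\cdot)$ on $\g$ is scaled so that long roots have squared length 2, and is used to
identify $\t^*$ with $\t$.

\subsection{Definition of \texorpdfstring{$U(\g,e)$}{U(g,e)}} \label{ss:def}
Let $(e,h,f)$ be an $\sl_2$-triple, let $\g(i)$ be the $i$-eigenspace of $\ad h$, and put
$\chi := (e,\cdot)$, which vanishes on $\g(i)$ for $i \ne -2$. The form $\chi([\cdot\,,\cdot])$
on $\g(-1)$ is symplectic. Given a Lagrangian subspace $\a$, set
$\m := \a \oplus \bigoplus_{i \le -2} \g(i)$, so that $\dim \cO = 2\dim \m$. Let $J$ be the left
ideal of $U(\g)$ generated by the elements $x - \chi(x)$ for $x \in \m$, and let $Q := U(\g)/J$.
Then
$$
U(\g,e) := \{u + J \in Q \mid [x,u] \in J \text{ for all } x \in \m\},
$$
with the product induced from $U(\g)$. For any $\g$-module $N$, this algebra acts on the space
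$\{w \in N \mid xw = \chi(x)w \text{ for all } x \in \m\}$.

The Kazhdan filtration of $U(\g)$ places $\g(i)$ in degree $i+2$, and commutators lower degrees
by 2. The induced filtration of $U(\g,e)$ has finite dimensional terms, because $\m$ has a graded
complement in $\g$ lying in positive Kazhdan degrees. Hence an element of Kazhdan degree at
most 2 has locally finite adjoint action on $U(\g,e)$.

\subsection{The component group and multiplicities} \label{ss:mult}
Let $C^e$ be the centralizer of $e$ and $h$ in $G$, so that $\Gamma = C^e/(C^e)^\circ$. The group
$C^e$ acts on $U(\g,e)$ through the realization of Gan and Ginzburg, and this induces an action
of $\Gamma$ on isomorphism classes of finite dimensional irreducible modules. The isomorphism
from their realization to ours is induced by a quotient map, see \cite[Theorem~4.1]{GG}. Thus an
element $\gamma \in C^e$ that stabilizes $\a$ acts by $u + J \mapsto \gamma \cdot u + J$.

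We need the following facts, valid for every $e$, which are collected in
\cite[\S\S2.1--2.2]{PrMF}. Part (a) is from \cite{Sk}, part (b) from \cite[Section~3]{PrEA}, and
part (c) from \cite{LoQS} and \cite{LoFD}.

\begin{Theorem} \label{T:known}
Let $M$ be a finite dimensional irreducible $U(\g,e)$-module, let $\Gamma_M$ be the stabilizer of
its isomorphism class, and let $I_M := \Ann_{U(\g)}(Q \otimes_{U(\g,e)} M)$.
\begin{enumerate}
\item[(a)] The $\g$-module $Q \otimes_{U(\g,e)} M$ is irreducible, so $I_M$ is primitive.
\item[(b)] $\VA(I_M) = \overline\cO$.
\item[(c)] The multiplicity of $\overline\cO$ in $U(\g)/I_M$ is $[\Gamma:\Gamma_M](\dim M)^2$.
\end{enumerate}
\end{Theorem}

\subsection{Induced ideals} \label{ss:ind}
Let $\q = \g' \oplus \u$ be a parabolic subalgebra with Levi factor $\g'$ and nilradical $\u$.
For a $\g'$-module $X$ we write $\Ind_\q^\g X := U(\g) \otimes_{U(\q)} X$, with $\u$ acting on
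$X$ by zero. The ideal {\em induced} from $I' = \Ann_{U(\g')} X$ is $\Ann_{U(\g)} \Ind_\q^\g X$.
It is the largest two-sided ideal contained in $U(\g)(\u + I')$, so it does not depend on the
choice of $X$; see \cite[\S1.6]{PrT}.

Suppose that $I$ is induced from a primitive ideal $I'$, with $\q \ne \g$. Since $I$ is
$G$-stable, we may take $\q$ and $\g'$ to be standard. By Duflo's theorem \cite{Du}, $I'$ is the
annihilator of an irreducible highest weight module. Inducing in stages, we may therefore write
\begin{equation} \label{e:induced}
I = \Ann_{U(\g)} \Ind_\q^\g X, \quad
\text{with $\q$ standard and maximal, and $X$ a highest weight $\g'$-module.}
\end{equation}
Here $X$ is nonzero but need not be irreducible.

A theorem of Joseph says that $\dim \VA(\Ann N) = 2 \GK N$ for an irreducible highest weight
module $N$, see \cite[10.9]{Ja}. This extends to all highest weight modules, as both sides are
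maxima over composition factors. The PBW theorem gives $\GK \Ind_\q^\g X = \GK X + \dim \u$, and
$\VA(\Ann X)$ is a finite union of nilpotent orbits of $\g'$. So in the situation of
\eqref{e:induced},
\begin{equation} \label{e:dim}
\dim \VA(I) - 2\dim \u \ \text{ is the dimension of a nilpotent orbit of } \g'.
\end{equation}

\section{The construction} \label{S:construction}

\subsection{The two orbits} \label{ss:orbits}
From now on $(\g,\cO)$ is as in Theorem~\ref{T:main}. Let $(\alpha,\varpi)$ denote the pair
$(\alpha_2,\varpi_2)$ in type $\rF_4$, and the pair $(\alpha_4,\varpi_4)$ in type $\rE_6$. Then
$\alpha$ is long, and the inner product of $\varpi$ with a root is the coefficient of $\alpha$ in
that root. Let $(E,H,F)$ be an $\sl_2$-triple of root vectors and coroot for $\alpha$, so that
$H = \alpha$, and let $\s$ be its span.

The weighted Dynkin diagram of $\cO$ is $(1,0,1,0)$ in type $\rF_4$ and $(0,1,1,0,1,0)$ in type
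$\rE_6$, see \cite[\S8.4]{CM}. In both cases the neighbours of $\alpha$ have label 1 and the
other nodes have label 0. We can thus choose $(e,h,f)$ with $e \in \cO$ and
$$
h = 2\varpi - H.
$$
Note that $\s$ is an ideal of $\g(0)$, as $\alpha$ is an isolated node in the diagram of $\g(0)$.

Write $\g(i,k)$ for the $k$-eigenspace of $\ad H$ on the $\s$-module $\g(i)$. It is zero unless
$i+k$ is even, because $h+H = 2\varpi$. Since $\alpha$ is long, the only nonzero spaces with
$|k| \ge 2$ are $\g(0,2) = \C E$ and $\g(0,-2) = \C F$. This has three consequences.

First, $\g(2) = \g(2,0)$ is a trivial $\s$-module. So $\s$ centralizes $e$, and
$\chi([\s,\g]) = 0$.

Second, $\g(-1) = \g(-1,-1) \oplus \g(-1,1)$, and $\ad E$ maps the first summand isomorphically
onto the second. Both summands are abelian, hence Lagrangian, and we take $\a := \g(-1,-1)$. The
roots occurring in $\a$ are the $-(\alpha+\beta)$, where $\beta$ is a root with
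$(\beta,\varpi) = 0$ and $(\beta,\alpha) = -1$. These $\beta$ are
$\alpha_1,\alpha_3,\alpha_3+\alpha_4$ in type $\rF_4$, and
$\alpha_2,\alpha_3,\alpha_1+\alpha_3,\alpha_5,\alpha_5+\alpha_6$ in type $\rE_6$. So
$d := \dim \a$ is 3 or 5 respectively.

Third, let $\l$ be the centralizer of $\varpi$, let $\p$ be the standard maximal parabolic
subalgebra with Levi factor $\l$, and let $\n$ be the sum of the negative eigenspaces of
$\ad \varpi$. Then $\g = \n \oplus \p$ and
\begin{equation} \label{e:n}
\n = \bigoplus_{i+k \le -2} \g(i,k) = \m \oplus \C F.
\end{equation}
The restriction of $\chi$ to $\n$ is a character, since $\chi$ is supported on the
$(-1)$-eigenspace of $\ad \varpi$, and $\chi(F) = 0$. As $\dim \n$ is 20 or 29, we also see that
$\dim \cO$ is 38 or 56.

\subsection{An \texorpdfstring{$\sl_2$}{sl2}-triple in \texorpdfstring{$U(\g,e)$}{U(g,e)}}
The bilinear form $\chi([a,[E,a']])$ on $\a$ is non-degenerate, and it is symmetric because
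$[E,[a,a']] = 0$. Choose an orthonormal basis $a_1,\dots,a_d$ and put $b_j := [E,a_j]$. Then
$\chi([a_i,b_j]) = \delta_{ij}$ and $[F,b_j] = a_j$.

\begin{Lemma} \label{L:triple}
The cosets of
$$
\tilde E := E + \frac12 \sum_{j=1}^d b_j^2, \qquad \tilde H := H - \frac d2, \qquad F
$$
form an $\sl_2$-triple in $U(\g,e)$, whose adjoint action on $U(\g,e)$ is locally finite.
\end{Lemma}

\begin{proof}
We write $\equiv$ for congruence modulo $J$. The elements $H$ and $F$ normalize $\m$, and
$\chi([\s,\g]) = 0$, so the cosets of $\tilde H$ and $F$ lie in $U(\g,e)$. For $x \in \m$ we have
$$
[x,b_j^2] = 2b_j[x,b_j] + [[x,b_j],b_j] \equiv 2\chi([x,b_j])\,b_j.
$$
If $x \in \g(i)$ with $i \le -2$, then the right hand side is zero and also $[x,E] \equiv 0$. If
$x = a_i$, then we get $[a_i,\tilde E] \equiv -b_i + b_i = 0$. So the coset of $\tilde E$ lies in
$U(\g,e)$ too.

Clearly $[\tilde H,\tilde E] = 2\tilde E$ and $[\tilde H,F] = -2F$. Moreover
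$$
[\tilde E,F] = H - \frac12 \sum_{j=1}^d (a_jb_j + b_ja_j)
= H - \frac12 \sum_{j=1}^d (2b_ja_j + [a_j,b_j]) \equiv H - \frac d2.
$$
All three elements have Kazhdan degree 2, which gives the last assertion.
\end{proof}

\subsection{The Whittaker vector}
Let $\Delta := \Ind_\p^\g \C$ be induced from the character $x \mapsto -\frac d2(\varpi,x)$ of
$\p$, and let $z := 1 \otimes 1$ be its generator. Let $\Delta^*$ be the full dual space, with
the action $(xw)(y) = -w(xy)$ for $x \in \g$.

\begin{Proposition} \label{P:exist}
There is a multiplicity free primitive ideal $I$ of $U(\g)$ with $\VA(I) = \overline\cO$ and
$I \supseteq \Ann_{U(\g)} \Delta^*$.
\end{Proposition}

\begin{proof}
Since $\Delta$ is the free $U(\n)$-module on $z$, the space
$$
M := \{w \in \Delta^* \mid xw = \chi(x)w \text{ for all } x \in \n\}
$$
is 1-dimensional, spanned by a vector $v$ with $v(z) = 1$. Let $W$ be the $U(\g,e)$-module
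defined by the same condition for $x \in \m$ only. By \eqref{e:n}, $M$ is the kernel of $F$ on
$W$.

We claim that $M$ is a $U(\g,e)$-submodule of $W$. It is stable under $H$, and
$(Hv)(z) = -v(Hz) = d/2$, so $\tilde H v = 0$. Hence
$F\tilde E v = \tilde E F v - \tilde H v = 0$. Thus $\tilde E v$ lies in $M$ and has weight 2 for
$\tilde H$, which forces $\tilde E v = 0$. So $v$ is killed by the triple of
Lemma~\ref{L:triple}, and therefore the map $U(\g,e) \to W$, $u \mapsto uv$, is
$\sl_2$-equivariant for the adjoint action on $U(\g,e)$. Its image is then a direct sum of
finite dimensional irreducible $\sl_2$-modules. Each summand meets the kernel of $F$, which is
the trivial module $M$. So the image is $M$, as claimed.

Next we show that $\Gamma_M = \Gamma$. The centralizer of $h$ in $G$ is connected, so it
normalizes the ideal $\s$ of $\g(0)$; in particular $C^e$ normalizes $\s$. All automorphisms of
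$\s$ are inner, so they are induced by elements of $(C^e)^\circ$. Consequently every element of
$\Gamma$ has a representative $\gamma \in C^e$ that centralizes $\s$. Such a $\gamma$ fixes
$e$, $h$, $H$ and $\varpi$. It therefore preserves $\a$, $\n$, $\p$, $\chi$ and the character
defining $\Delta$. So $\gamma$ acts on $\Delta$ by $uz \mapsto (\gamma \cdot u)z$, and the dual
action preserves $M$ and the condition $v(z) = 1$. Thus $\gamma v = v$. For $u \in U(\g,e)$ we
obtain $(\gamma \cdot u)v = \gamma(uv) = uv$, as required.

By Theorem~\ref{T:known}, the ideal $I := I_M$ is primitive and multiplicity free, with
$\VA(I) = \overline\cO$. The natural map $Q \otimes_{U(\g,e)} M \to \Delta^*$ is nonzero, so it is
injective by Theorem~\ref{T:known}(a). Hence $I \supseteq \Ann_{U(\g)} \Delta^*$.
\end{proof}

\section{Parabolic induction and the Casimir element} \label{S:induction}

It remains to show that the ideal $I$ of Proposition~\ref{P:exist} is not induced. Let $\Omega$ be
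the Casimir element of $U(\g)$, which acts by $(\mu,\mu) - (\rho,\rho)$ on a highest weight module
of highest weight $\mu - \rho$. For a finite dimensional $\g$-module $V$ and any $\g$-module $N$,
consider the operator
$$
T_{V,N} := \Omega|_{V \otimes N} - 1 \otimes \Omega|_N
$$
on $V \otimes N$. It is the action of an element $T_V \in \End(V) \otimes U(\g)$ that does not
depend on $N$. So for any polynomial $\phi$,
\begin{equation} \label{e:ann}
\phi(T_{V,N}) = 0 \quad \Longleftrightarrow \quad \phi(T_V) \in \End(V) \otimes \Ann_{U(\g)} N.
\end{equation}

\begin{Lemma} \label{L:casimir}
Let $\q = \g' \oplus \u$ be a standard parabolic subalgebra, let $X$ be a highest weight
$\g'$-module of highest weight $\mu - \rho$, and let $N := \Ind_\q^\g X$. Let $V_1,\dots,V_r$ be
the irreducible $\g'$-summands of $V$, with highest weights $\nu_1,\dots,\nu_r$, and set
$c_j := 2(\mu,\nu_j) + (\nu_j,\nu_j)$.
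\begin{enumerate}
\item[(a)] If $\dim X = 1$, then $\prod_j (T_{V,N} - c_j) = 0$.
\item[(b)] If $\dim V_j = 1$, then $c_j$ is a root of every polynomial $\phi$ with
$\phi(T_{V,N}) = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the tensor identity, $V \otimes N$ has a filtration by $\g$-submodules with quotients
$\Ind_\q^\g(V_j \otimes X)$. As $\Omega$ is a scalar on $N$, the operator $T_{V,N}$ preserves this
filtration. If $X$ or $V_j$ is 1-dimensional, then $\Ind_\q^\g(V_j \otimes X)$ is a highest weight
module of highest weight $\mu + \nu_j - \rho$. So $T_{V,N}$ acts on it by
$(\mu+\nu_j,\mu+\nu_j) - (\mu,\mu) = c_j$. Both statements follow.
\end{proof}

\begin{Proposition} \label{P:roots}
Let $V$ be the irreducible $26$-dimensional module in type $\rF_4$, or either of the irreducible
$27$-dimensional modules in type $\rE_6$. Let $\phi$ be the monic polynomial of degree $5$ with
roots
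$$
6,\,5,\,3,\,1,\,-2 \quad \text{in type } \rF_4, \qquad\qquad
\tfrac43 + k \ \text{ for } k = 6,\,5,\,4,\,1,\,-2 \quad \text{in type } \rE_6.
$$
Then $\phi(T_V) \in \End(V) \otimes I$.
\end{Proposition}

\begin{proof}
The module $\Delta$ has highest weight $\Lambda - \rho$, where $\Lambda := \rho - \frac d2 \varpi$.
From the tables in \cite{Bo}, the numbers $2(\Lambda,\varpi_i)$ are $7,12,9,5$ in type $\rF_4$,
and $6,7,10,12,10,6$ in type $\rE_6$.

Suppose first that $V$ has highest weight $\varpi_4$ in type $\rF_4$, or $\varpi_1$ in type
$\rE_6$. Its irreducible $\l$-summands have the following highest weights $\nu$.
$$
\begin{array}{c|c|c}
\multicolumn{3}{c}{\rF_4: \ (\nu,\nu) = 1} \\[2pt]
\nu & \dim & 2(\Lambda,\nu) \\ \hline
\varpi_4 & 3 & 5 \\
\varpi_1+\varpi_3-\varpi_2 & 6 & 4 \\
\varpi_3+\varpi_4-\varpi_2 & 8 & 2 \\
\varpi_1+\varpi_4-\varpi_2 & 6 & 0 \\
\varpi_3-\varpi_2 & 3 & -3
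\end{array}
\qquad\qquad
\begin{array}{c|c|c}
\multicolumn{3}{c}{\rE_6: \ (\nu,\nu) = 4/3} \\[2pt]
\nu & \dim & 2(\Lambda,\nu) \\ \hline
\varpi_1 & 3 & 6 \\
\varpi_2+\varpi_5-\varpi_4 & 6 & 5 \\
\varpi_3+\varpi_6-\varpi_4 & 9 & 4 \\
\varpi_1+\varpi_2-\varpi_4 & 6 & 1 \\
\varpi_5-\varpi_4 & 3 & -2
\end{array}
$$
Indeed, each listed $\nu$ is dominant for $\l$ and is conjugate under the Weyl group to the
highest weight of $V$, so it is the highest weight of an $\l$-summand. The dimensions add up to
$\dim V$, so there are no others.

Lemma~\ref{L:casimir}(a) now gives $\phi(T_{V,\Delta}) = 0$. The same equation holds with $V^*$ in
place of $V$. In type $\rF_4$ this is because $V \iso V^*$. In type $\rE_6$ it is because the
graph automorphism fixes $\p$ and $\Lambda$ and exchanges $V$ with $V^*$.

Finally, $\Omega$ is fixed by the antipode of $U(\g)$. So under the identification
$V \otimes \Delta^* = (V^* \otimes \Delta)^*$, the operator $T_{V,\Delta^*}$ is the transpose of
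$T_{V^*,\Delta}$. Hence $\phi(T_{V,\Delta^*}) = 0$ for each $V$ in the statement. We conclude
using \eqref{e:ann} and the inclusion $\Ann_{U(\g)} \Delta^* \sub I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $I$ be as in Proposition~\ref{P:exist}, and suppose that it is induced. Take
$\q = \g' \oplus \u$ and $X$ as in \eqref{e:induced}, and let $\mu - \rho$ be the highest weight
of $X$. The possibilities for $\g'$ are as follows.
$$
\begin{array}{c|ccc|cccc}
\g & \multicolumn{3}{c|}{\rF_4} & \multicolumn{4}{c}{\rE_6} \\ \hline
\g' & \rB_3 & \rC_3 & \rA_2\rA_1 & \rD_5 & \rA_5 & \rA_4\rA_1 & \rA_2\rA_2\rA_1 \\
\dim \cO - 2\dim \u & 8 & 8 & -2 & 24 & 14 & 6 & -2
\end{array}
$$
The smallest dimensions of nilpotent orbits are $0,6,10$ in type $\rC_3$, they are $0,10,16$ in
type $\rA_5$, and they are $0,2,8$ in type $\rA_4\rA_1$. So by \eqref{e:dim}, $\g'$ has type
$\rB_3$ or $\rD_5$. By Proposition~\ref{P:roots} and \eqref{e:ann}, we have
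$\phi(T_{V,N}) = 0$ for $N = \Ind_\q^\g X$ and each $V$ in that proposition.

In type $\rF_4$, the simple roots of $\g'$ are $\alpha_1,\alpha_2,\alpha_3$. The zero weight space
of $V$ is 2-dimensional, the long roots $\alpha_1,\alpha_2$ are not weights of $V$, and $\alpha_3$
has multiplicity 1. So some nonzero vector of weight zero is killed by the three simple root
vectors of $\g'$, and it spans a trivial $\g'$-summand of $V$. By Lemma~\ref{L:casimir}(b) we get
$\phi(0) = 0$, which is false.

In type $\rE_6$, the simple root omitted from $\g'$ is $\alpha_i$ with $i = 1$ or $6$. Take $V$ of
highest weight $\varpi_i$. Then $V$ has a 1-dimensional $\g'$-summand of weight $\varpi_i$, and
$V^*$ has one of weight $-\varpi_i$. By Lemma~\ref{L:casimir}(b), both of the numbers
$\pm 2(\mu,\varpi_i)$ belong to $\{6,5,4,1,-2\}$. But this set contains no number together with
its negative.

In both cases we have reached a contradiction, so $I$ is not induced.
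\end{proof}

\end{document}
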